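\documentclass[aps,prd,twocolumn,amssymb,eqsecnum,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath}

\newcommand{\EK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\NN}{{\cal N}}

\begin{document}

\title{A census of late-inspiral orbital resonances for general
radiation reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small body spiraling into a Kerr black hole crosses a transient
resonance whenever the ratio $\rho$ of its polar and radial
frequencies is rational. When these crossings occur, and how long they
last, has been found by integrating model inspirals one at a time. We
derive both in closed form for the sequence of resonances that leads
to plunge. We assume only that the self force is continuous and that
the inspiral does not graze the separatrix. A resonance $\rho=n/k$ met
$\NN$ polar cycles before plunge lasts $(4\Psi\NN/\pi k)^{1/2}$ polar
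cycles, where $\Psi$ is an explicit function of the geodesic with the
sharp lower bound $4$. No flux enters this law. For a Lipschitz force
its relative error is $O(\rho^{-2})$, uniformly down to zero
eccentricity. We also show that the time left before plunge falls
between successive $n$:2 resonances by a limiting factor smaller than
$e^{\pi/\sqrt2}\simeq9.22$. This bound is sharp, and holds for every
subextremal spin, inclination, and eccentricity. For an eccentric
plunge at mass ratio $\eta$, the number of these resonances that last
a full radial cycle grows as $\ln(1/\eta)$, with an explicit
coefficient.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}

In an extreme mass ratio inspiral (EMRI), a body of mass $\mu$ drifts
slowly through the bound geodesics of a black hole of mass $M\gg\mu$.
The self force that drives the drift is a double Fourier series in the
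polar and radial phases. Usually only its constant term accumulates.
When
\begin{equation}
\rho\equiv\Omega_\theta/\Omega_r=n/k
\label{eq:res}
\end{equation}
for integers $n$ and $k$, further terms stop oscillating. Flanagan and
Hinderer \cite{fh12} showed that the integrals of the motion then
receive a kick, and that the resulting phase error grows as
$\eta^{-1/2}$, where $\eta=\mu/M$. The kick is essentially the product
of a ``height,'' the size of the resonant harmonic, and a ``width,''
the time for which its phase is stationary.

Ruangsri and Hughes \cite{rh14} (hereafter RH) took the first census
of widths. Using the approximate fluxes of Ref.\ \cite{gg}, they
evolved 128 inspirals through the 3:2, 2:1, and 3:1 resonances, and
tabulated the duration of each crossing and the time left after it.
Every one of their inspirals met a long-lived resonance in its last
two years. They also noted that infinitely many resonances accumulate
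at the separatrix, but did not survey them.

Much has been learned since. Resonant orbits have been located across
parameter space \cite{bgh}, and conditions for capture into resonance
have been found \cite{vdm}. The effects of one or several crossings on
detection and parameter estimation have been studied
\cite{berry,speri,levati25}, and crossings have been built into fast
inspiral models \cite{lynch}. Heights have been computed from the
Teukolsky equation \cite{fhr}, most recently for six resonances
\cite{levati26}. The widths used in this literature are either scaling
estimates or are evaluated from a chosen flux model, one orbit at a
time.

The end of the inspiral has also been studied for its own sake. The
logarithmic growth of the number of whirls near the separatrix is well
known \cite{ckp,gk,osh}. Lhost and Comp\`ere \cite{lc} solved the
adiabatic approach to the Schwarzschild separatrix, with an expansion
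that fails as the eccentricity goes to zero. Recent models continue
eccentric and generic inspirals into the plunge
\cite{plunge1,plunge2}. For a general class of analytic two-frequency
systems with a nondegenerate saddle, Neishtadt and Okunev \cite{no}
proved that averaging remains accurate, for most initial data, through
the resonances that accumulate at a separatrix. To our knowledge, none
of this work gives a census that is independent of the fluxes and
covers generic Kerr orbits from circular to highly eccentric.

\subsection{This analysis}

We give such a census for the late inspiral. Our main result is that
the two quantities RH tabulated determine one another. If the
resonance (\ref{eq:res}) occurs with $\NN$ polar cycles left, and
lasts $N_\theta$ polar cycles in the sense of RH, then
\begin{equation}
N_\theta^2=\frac{4\Psi(m)}{\pi k}\,\NN\left[1+O(\rho^{-2})\right]\;.
\label{eq:main}
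\end{equation}
Here $m$ is the parameter of the elliptic functions that describe the
radial motion, and $\Psi$ is given in Eq.\ (\ref{eq:Psi}). The same
function applies for all spins, inclinations, and eccentricities, and
it obeys $\Psi\ge4$. The stated error is for a Lipschitz self force.
For a merely continuous force, the error still vanishes as
$\rho\to\infty$.

The law follows from a function $\sigma$ of the geodesic which acts as
a clock. Whatever the force, $\sigma$ runs down to zero at a nearly
constant rate. That one rate fixes the time and the duration of every
late resonance, and cancels from Eq.\ (\ref{eq:main}).

From this we obtain the spacing of the resonances. Late enough in the
inspiral, every decade of remaining time contains an $n$:2 resonance.
We count those that last at least one radial cycle, and find how their
kicks fall off. Finally, for an eccentric plunge we drop the adiabatic
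approximation. Under a positivity condition on the force, we show that
the unaveraged motion sweeps through these resonances at the predicted
rate, to within an explicit factor.

These results are asymptotic in $\rho$, but they become useful early.
For the entries of RH that we examine, Eq.\ (\ref{eq:main}) reproduces
the 3:1 durations to between 2\% and 7\% with no adjustable parameter.
It is not accurate for the 3:2 resonance.

Section \ref{sec:overview} states our assumptions and defines the
duration. Section \ref{sec:tools} constructs the clock. Our results
are derived in Sec.\ \ref{sec:results}, and we conclude in
Sec.\ \ref{sec:conclude}. Two longer estimates are given in Appendices
\ref{app:rate} and \ref{app:exact}. We set $G=c=M=1$, and a dot
denotes a derivative with respect to Mino time $\lambda$ \cite{mino}.

\section{Overview: Inspiral and the duration of a resonance}
\label{sec:overview}

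\subsection{Geodesics and the self force}
\label{sec:force}

Fix the spin, $|a|<1$. A geodesic is labeled by its specific integrals
$\CC=(E,L_z,Q)$. Put $z=\cos\theta$, $\beta=1-E^2$, and
$S=Q+L_z^2+a^2\beta$. Then
\begin{align}
\dot r^2&=-\beta r^4+2r^3-Sr^2\nonumber\\
&\quad+2[Q+(L_z-aE)^2]r-a^2Q\equiv R(r)\;,\label{eq:R}\\
\dot z^2&=Q-Sz^2+a^2\beta z^4\;.\label{eq:z}
\end{align}
Bound orbits have $\beta>0$ and $Q\ge0$. The roots of $R$ are
$r_1\ge r_2\ge r_3>r_4\ge0$, with $r_4$ at or inside the inner
horizon. The orbit moves between $r_2$ and $r_1$, and has eccentricity
$e=(r_1-r_2)/(r_1+r_2)$. It is stable if $r_2>r_3$, and lies on the
separatrix if $r_2=r_3$. Separatrix orbits are homoclinic when $e>0$,
and are marginally stable spherical orbits when $e=0$. The Mino-time
frequencies $\Upsilon_{r,\theta}$ give
$\Omega_{r,\theta}=\Upsilon_{r,\theta}/\Gamma$, where $\Gamma$ is the
average of $\dot t$ \cite{dh04,fujita}.

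We fix a compact piece ${\cal S}$ of the separatrix, with $0\le e<1$,
and work with stable and separatrix orbits in a small neighborhood of
it. Constants implied by $O(\cdot)$ depend only on $a$, ${\cal S}$,
and the force. In particular they do not depend on $\eta$, and do not
diverge as $e\to0$.

We treat the first-order self force as a stationary, axisymmetric
function of position and velocity. It adds a term $\eta Vf$ to the
rate of change $\dot f$ of any function $f(r,\dot r,z,\dot z,\CC)$,
where $V$ is a vector field that changes only the velocity. The
adiabatic inspiral is
\begin{equation}
\dot\CC=\eta\langle V\CC\rangle\;,\qquad \dot t=\Gamma\;,
\label{eq:adiabatic}
\end{equation}
where brackets denote the Mino-time average over the radial and polar
phases. Our first assumption is the following.

\smallskip\noindent
(A1) {\it The polar averages of $V\dot r$ and $V\CC$ are continuous
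functions of $(r,\dot r,\CC)$, up to and including the separatrix.}
\smallskip

\noindent
By compactness these functions have a concave, increasing modulus of
continuity $O(\nu)$, where $\nu(0)=0$ and we may take $\nu(s)\ge s$.
In the Lipschitz case, $\nu(s)=s$. Concavity gives
\begin{equation}
\nu(\alpha s)\le\alpha\,\nu(s)\qquad\mbox{for }\alpha\ge1\;.
\label{eq:concave}
\end{equation}
We allow a general $\nu$ because the gravitational self force depends
on the past of the orbit, and need not be smooth where the radial
period diverges. Our second assumption is stated in
Sec.\ \ref{sec:evolve}.

\subsection{Duration of a resonance}

Like RH, we expand the resonant phase to second order about the
crossing, and call the system resonant while this phase is within one
radian of its stationary value. This gives
\begin{equation}
T_{\rm res}^2=8\left|k\frac{d\Omega_\theta}{dt}
-n\frac{d\Omega_r}{dt}\right|^{-1},\quad
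N_{\theta,r}=\frac{\Omega_{\theta,r}T_{\rm res}}{2\pi}\;.
\end{equation}
On resonance, the quantity between the bars is
$k\Omega_\theta\,d\ln\rho/dt$. Hence
\begin{equation}
N_\theta^2=\rho^2N_r^2=\frac{4}{\pi k}\,\frac{\Upsilon_\theta}{2\pi}
\left|\frac{d\ln\rho}{d\lambda}\right|^{-1}\;.
\label{eq:Ndef}
\end{equation}
Stars will denote values at the end of the inspiral. We write $T$ for
the Boyer-Lindquist time remaining, and
$\NN=\int_\lambda^{\lambda_*}\Upsilon_\theta\,d\lambda/2\pi$ for the
number of polar cycles remaining.

We do not require $n/k$ to be in lowest terms. Reflection symmetry
removes the harmonics with odd $k$ \cite{lynch,levati26}, so the
lowest polar harmonic that can resonate is $k=2$. We call the
resonances $\rho=n/2$ {\it leading}. They include 3:2, 2:1, 5:2, and
3:1, which are the four strongest found in Ref.\ \cite{levati26}.

\section{Tools and techniques for our analysis}
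\label{sec:tools}

\subsection{Weierstrass form of the radial motion}

The root $r_4$ is simple, and so depends smoothly on $\CC$ even on the
separatrix. The classical substitution
\begin{equation}
x=\frac{R'(r_4)}{4(r-r_4)}+\frac{R''(r_4)}{24}\;,\quad
y=-\frac{R'(r_4)\,\dot r}{4(r-r_4)^2}
\end{equation}
is therefore smooth and smoothly invertible (see Ref.\ \cite{chm} for
Kerr geodesics in Weierstrass form). It turns Eq.\ (\ref{eq:R}) into
\begin{equation}
y^2=P(x)\equiv4x^3-g_2x-g_3\;,
\label{eq:P}
\end{equation}
where $g_2$ and $g_3$, the invariants of the quartic $R$, are
polynomials in $\CC$. On a geodesic, $\dot x=y$ and $2\dot y=P'(x)$.
Let $x_1\le x_2\le x_3$ be the images of $r_1,r_2,r_3$, and define
\begin{align}
D&=x_3-x_1=\tfrac14\beta(r_1-r_3)(r_2-r_4)\;,\label{eq:D}\\
m&=\frac{x_2-x_1}{D}=\frac{(r_1-r_2)(r_3-r_4)}{(r_1-r_3)(r_2-r_4)}\;.
\end{align}
We write $m_1=1-m$, and $\EK$, $\EE$ for the complete elliptic
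integrals with parameter $m$. Stable spherical orbits have $m=0$,
homoclinic orbits have $m=1$, and the two families meet at $D=0$.

With $\lambda$ measured from apoapsis, the geodesic is
$x=x_3-D\,{\rm dn}^2(\sqrt D\lambda|m)$, where $x_3=(2-m)D/3$. Its
half period $\omega$, the frequency ratio, and the mean $v=\langle
x\rangle$ are
\begin{equation}
\omega=\frac{\EK}{\sqrt D}\;,\quad
\rho=\frac{\Upsilon_\theta\omega}{\pi}\;,\quad
v=x_3-\frac{D\EE}{\EK}\;.
\label{eq:omega}
\end{equation}
The frequency $\Upsilon_\theta$ is smooth and positive
(Sec.\ \ref{sec:gamma}). Thus $\omega$ and $\rho$ are comparable, and
both diverge at the separatrix. We will use the abbreviations
\begin{align}
b&=\tfrac34m^2m_1^2\EK^2\;,\qquad c=1-mm_1\;,\\
A&=c\,\EE-\tfrac12m_1(2-m)\EK\nonumber\\
&=\frac{15m^2}{2}\int_0^{\pi/2}\!\sin^2\!\varphi\cos^2\!\varphi
\sqrt{1-m\sin^2\!\varphi}\,d\varphi\;.
\end{align}
The integral shows that
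\begin{equation}
m^2\le A\le\tfrac{15\pi}{32}m^2\;,\qquad A=1+O(m_1)\;.
\label{eq:Abounds}
\end{equation}
In these terms,
\begin{gather}
g_2=\tfrac43D^2c\;,\qquad
{\cal D}\equiv g_2^3-27g_3^2=16D^6m^2m_1^2\;,\label{eq:g2}\\
I\equiv\int_{x_1}^{x_2}\sqrt P\,dx=\tfrac8{15}D^{5/2}A\;.
\end{gather}
Differentiating $I$, and then using the fact that $I$, $g_2$, $g_3$
scale with weights 5, 4, 6, we find
\begin{equation}
dI=-\tfrac12\omega(v\,dg_2+dg_3),\quad
5I=-\omega(2g_2v+3g_3).
\label{eq:dI}
\end{equation}
We also need the classical formula for the variation of the half
period \cite{fs},
\begin{align}
{\cal D}\,d\ln\omega&=-\left(\tfrac14g_2^2+\tfrac92g_3v\right)dg_2
\nonumber\\
&\quad+\tfrac32(2g_2v+3g_3)\,dg_3\;.
\label{eq:PF}
\end{align}
It is equivalent to $2mm_1\,d\EK/dm=\EE-m_1\EK$ together with the
scaling of $\omega$.

\subsection{A clock for the plunge}
\label{sec:clock}

At fixed $g_2$, Eq.\ (\ref{eq:dI}) shows that $I$ is strictly
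monotonic in $g_3$. It runs from zero on the spherical orbit to
$\frac8{15}(3g_2/4)^{5/4}$ on the homoclinic orbit. The quantity
\begin{equation}
\sigma\equiv g_2-\frac43\left(\frac{15I}{8}\right)^{4/5}
=\frac43D^2\left(c-A^{4/5}\right)
\label{eq:sigma}
\end{equation}
is therefore positive on stable orbits, and zero on the whole
separatrix. The pair $(\sigma,I)$ can replace $(g_2,g_3)$ as
coordinates. Comparing the phase-plane area of an orbit with that of
the separatrix is a standard device in the theory of separatrix
crossing \cite{neish}. The power $4/5$ is chosen so that the
comparison stays regular when the separatrix loop shrinks to a point.

Eliminating $dg_3$ from Eq.\ (\ref{eq:PF}) with Eq.\ (\ref{eq:dI})
gives
\begin{equation}
\omega^2{\cal D}\,d\ln\omega=-Z\,dg_2+15I\,dI\;,
\label{eq:PF2}
\end{equation}
where $Z=\omega^2(\frac14g_2^2+9g_3v+3g_2v^2)$. Completing the square,
\begin{equation}
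4g_2Z=\omega^2{\cal D}+75I^2=\tfrac{64}{3}D^5(b+A^2)\;.
\label{eq:Z}
\end{equation}
We now define
\begin{equation}
U\equiv\frac{\omega^2{\cal D}}{Z}=4g_2-\frac{75I^2}{Z}
=\frac{16D^2bc}{3(A^2+b)}
\label{eq:U}
\end{equation}
and
\begin{equation}
\Psi(m)\equiv\frac U\sigma=\frac{4bc}{(A^2+b)(c-A^{4/5})}\;.
\label{eq:Psi}
\end{equation}
Since $d\sigma=dg_2-2D^{-1/2}A^{-1/5}dI$, Eq.\ (\ref{eq:PF2}) becomes
\begin{equation}
U\,d\ln\omega=-d\sigma
+\frac{2}{\sqrt D}\left[\frac{cA}{A^2+b}-A^{-1/5}\right]dI\;.
\label{eq:key}
\end{equation}

The function $\Psi$ has three properties that we will need:
\begin{equation}
\Psi(0)=4\;,\quad\Psi\ge4\;,\quad\Psi\sim4\EK\ \mbox{ as }m\to1\;.
\label{eq:Psiprops}
\end{equation}
The first is a limit, and follows from Eq.\ (\ref{eq:Abounds}). For
the second, let $\partial$ denote $\partial/\partial g_2$ at fixed
$I>0$, which is the same as $\partial/\partial\sigma$. Then $\partial
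g_3=-v$. Differentiating the first equality of Eq.\ (\ref{eq:Z}) and
using Eq.\ (\ref{eq:PF2}),
\begin{equation}
4Z+4g_2\,\partial Z=-2Z+\omega^2(3g_2^2+54g_3v)\;.
\end{equation}
Because $P'=2\dot y$ averages to zero, $\langle x^2\rangle=g_2/12$.
The last equation thus reduces to
\begin{equation}
\partial Z=\tfrac92\omega^2
\left(\langle x^2\rangle-\langle x\rangle^2\right)\ge0\;.
\end{equation}
It follows that $\partial U=4+75I^2Z^{-2}\partial Z\ge4$. Since $U$
vanishes at $\sigma=0$, we conclude that $U\ge4\sigma$.

For the third property, let $m\to1$ at fixed $I$, so that
$D=D_0+O(m_1)$ for a constant $D_0$. Using $m_1\sim16e^{-2\EK}$,
\begin{equation}
U\sim4D^2m_1^2\EK^2\sim1024D_0^3\,\omega^2e^{-4\sqrt{D_0}\,\omega}\;.
\label{eq:Uasym}
\end{equation}
Equation (\ref{eq:key}) then gives $\sigma=\int_\omega^\infty
U\,d\omega/\omega\sim U/(4\EK)$.

Finally, Eqs.\ (\ref{eq:Abounds}) and (\ref{eq:U}) show that
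$U=O(D^2m_1^2\EK^2)$ for all $m$. We have $D=\EK^2/\omega^2$, and any
positive power of $m_1$ times any power of $\EK$ is bounded. Hence
\begin{equation}
4\sigma\le U=O(\rho^{-4})\;.
\label{eq:Usmall}
\end{equation}

\subsection{Evolving the clock}
\label{sec:evolve}

Equation (\ref{eq:P}) holds throughout phase space. Applying $V$ to it
gives a constraint that every force obeys:
\begin{equation}
Vg_3+x\,Vg_2=P'(x)\,Vx-2y\,Vy\;.
\label{eq:constraint}
\end{equation}
Let $F$, $X$, $Y$ be the polar averages of $Vg_2$, $Vx$, $Vy$. By
(A1), they are functions of $(x,y,\CC)$ with modulus of continuity
$O(\nu)$. We average Eq.\ (\ref{eq:constraint}) and use
Eq.\ (\ref{eq:dI}), finding $\dot g_2=\eta\langle F\rangle$ and $\dot
I=\frac12\eta\sqrt D\,{\cal G}$, with
\begin{equation}
{\cal G}=\frac{\EK}{D}\left\langle(x-v)F-P'X+2yY\right\rangle\;.
\label{eq:G}
\end{equation}
Equations (\ref{eq:sigma}) and (\ref{eq:key}) now yield two exact
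consequences of the adiabatic equations:
\begin{equation}
\dot\sigma=-\eta\RR\;,\qquad
U\frac{d\ln\omega}{d\lambda}=\eta(\RR+{\cal H})\;,
\label{eq:exact}
\end{equation}
where
\begin{align}
\RR&=-\langle F\rangle+A^{-1/5}{\cal G}\;,\\
{\cal H}&=\left[\frac{cA}{A^2+b}-A^{-1/5}\right]{\cal G}\;.
\end{align}
At $m=0$ the terms containing ${\cal G}$ vanish.

For a separatrix orbit $\CC_*$ with $e_*>0$, define
\begin{equation}
\RR_*=\frac{1}{2\sqrt{D_*}}\int_{-\infty}^{\infty}
\left[(x-x_3)F-P'X+2yY\right]d\lambda\;,
\label{eq:Rstar}
\end{equation}
integrating along the homoclinic orbit. For $e_*=0$, set $\RR_*=-F$ on
the marginally stable orbit. In Appendix \ref{app:rate} we prove that,
for any stable orbit $\CC$ and any separatrix orbit $\CC_*$,
\begin{equation}
|\RR-\RR_*|+|{\cal H}|=O[\nu(\zeta)]\;,\quad
\zeta\equiv\rho^{-2}+|\CC-\CC_*|^{1/2}\;.
\label{eq:estimate}
\end{equation}
The rate of the clock thus extends continuously to the entire
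separatrix, including its edge at $e=0$. By Eq.\ (\ref{eq:exact}), it
can be computed from the averaged fluxes of $E$, $L_z$, and $Q$.

Since $\sigma$ must fall to zero, an inspiral can end only where
$\RR_*\ge0$. Our second assumption excludes the grazing case.

\smallskip\noindent
(A2) {\it $\RR_*>0$ on ${\cal S}$.}

\subsection{The instability of separatrix orbits}
\label{sec:gamma}

A homoclinic orbit leaves its unstable spherical orbit with the
Mino-time exponent $2\sqrt D$. The spacing of the resonances will be
set by
\begin{equation}
\gamma\equiv2\sqrt D/\Upsilon_\theta\;.
\label{eq:gammadef}
\end{equation}
The corresponding ratio for circular orbits is familiar from the study
of zoom-whirl motion \cite{pk}. We claim that on the separatrix
\begin{equation}
\gamma^2\le\frac{2e}{3+e}\left(1-\frac{r_4}{r_2}\right)<\frac12\;,
\label{eq:gammabound}
\end{equation}
and that $\gamma^2=2e/(3+e)$ when $aQ=0$.

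Write $z=z_-\cos\chi$, with $z_-$ the polar turning point, and put
$W=(S^2-4a^2\beta Q)^{1/2}$. Equation (\ref{eq:z}) gives
\begin{equation}
\dot\chi^2=W+\tfrac12(S-W)\sin^2\chi\;,
\label{eq:chi}
\end{equation}
so $\Upsilon_\theta^2\ge W$. With $r_3=r_2$, the coefficients of
Eq.\ (\ref{eq:R}) are
\begin{align}
S&=\beta\left[r_2(2r_1+r_2)+r_4(r_1+2r_2)\right]\;,\\
a^2Q&=\beta r_1r_2^2r_4\;.
\end{align}
The cross term in $S^2$ is at least $4a^2\beta Q$. Therefore
$W\ge\beta r_2(2r_1+r_2)>0$. This also shows, by Eq.\ (\ref{eq:chi}),
that $\Upsilon_\theta$ is smooth near the separatrix. Using
Eq.\ (\ref{eq:D}),
\begin{equation}
\gamma^2\le\frac{4D}{W}\le
\frac{r_1-r_2}{2r_1+r_2}\,\frac{r_2-r_4}{r_2}\;,
\end{equation}
which is Eq.\ (\ref{eq:gammabound}). If $aQ=0$, then $r_4=0$ and
$W=S$, and both steps are equalities.

\section{Results}
\label{sec:results}

\subsection{Time remaining and duration}
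\label{sec:law}

Our main result can now be stated precisely.

\smallskip\noindent
{\it Assume (A1) and (A2). There is a $\rho_0$, independent of $\eta$,
with the following property. On the final stretch $\rho\ge\rho_0$ of
any adiabatic inspiral that ends in ${\cal S}$, the ratio $\rho$
increases strictly to infinity, so that each resonance on this stretch
is crossed exactly once. At the resonance $\rho=n/k$,}
\begin{align}
\NN&=\frac{\Upsilon_\theta\,\sigma}{2\pi\eta\RR_*}
\left\{1+O[\nu(\rho^{-2})]\right\}\;,\label{eq:left}\\
N_\theta^2&=\frac{4\Psi(m)}{\pi k}\,\NN
\left\{1+O[\nu(\rho^{-2})]\right\}\;,\label{eq:law}\\
\NN&=\frac{\Omega_\theta T}{2\pi}\left[1+O(\rho^{-1})\right]\;,
\label{eq:time}
\end{align}
{\it where $\sigma$, $m$, $\Upsilon_\theta$, and $\Omega_\theta$ are
those of the resonant geodesic.}
\smallskip

To prove this, use Eq.\ (\ref{eq:estimate}) to choose $\rho_0$ and
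$d_0$ such that $\RR\ge\RR_*/2$ whenever $\rho\ge\rho_0$ and
$|\CC-\CC_*|\le d_0$. Both conditions hold near the end of the
inspiral. Follow the inspiral backward. As long as both hold,
Eq.\ (\ref{eq:exact}) gives
$\eta(\lambda_*-\lambda)\le2\sigma/\RR_*$. Since $\dot\CC=O(\eta)$,
Eq.\ (\ref{eq:Usmall}) implies
\begin{equation}
|\CC-\CC_*|=O(\sigma)=O(\rho^{-4})\;.
\label{eq:close}
\end{equation}
Increase $\rho_0$ until this is smaller than $d_0/2$. The second
condition then cannot be the first to fail, and so
Eq.\ (\ref{eq:close}) holds on the whole final stretch. In particular,
$\zeta=O(\rho^{-2})$ there.

We have $U\,d\ln\Upsilon_\theta/d\lambda=O(\eta\rho^{-4})$. Combining
this with Eqs.\ (\ref{eq:omega}), (\ref{eq:exact}), and
(\ref{eq:estimate}),
\begin{equation}
\Psi\sigma\,\frac{d\ln\rho}{d\lambda}
=\eta\RR_*\left\{1+O[\nu(\rho^{-2})]\right\}\;.
\label{eq:sweep}
\end{equation}
The right side is positive if $\rho_0$ is large enough, which proves
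that $\rho$ increases. The bound on $|\RR-\RR_*|$ at a given moment
then holds at all later moments as well. Integrating
$\dot\sigma=-\eta\RR$ gives Eq.\ (\ref{eq:left}), because
$\Upsilon_\theta$ changes by only $O(\rho^{-4})$. Inserting
Eqs.\ (\ref{eq:left}) and (\ref{eq:sweep}) into Eq.\ (\ref{eq:Ndef})
gives Eq.\ (\ref{eq:law}).

For Eq.\ (\ref{eq:time}), recall that $\dot t$ on a geodesic is the
sum of a smooth function of $(r,\CC)$ and one of $(z,\CC)$. We have
$\langle x_3-x\rangle=\sqrt D\,\EE/\omega=O(\rho^{-1})$, and
$x_3-x_{3*}=O(\zeta)$ by Eq.\ (\ref{eq:Dclose}). Hence
$\Gamma=\Gamma_*+O(\rho^{-1})$, and Eq.\ (\ref{eq:time}) follows from
$T=\int\Gamma\,d\lambda$. This completes the proof.

Because $\Psi\ge4$, every late resonance obeys
\begin{equation}
N_\theta\ge\left(\frac{16\,\NN}{\pi k}\right)^{1/2}
\left\{1-O[\nu(\rho^{-2})]\right\}\;.
\label{eq:lower}
\end{equation}
The constant is attained as $m\to0$. For a given number of remaining
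cycles, and to this accuracy, eccentricity can only lengthen a
resonance.

\subsection{Spacing and number of the resonances}
\label{sec:ladder}

Now follow a single inspiral as $\rho\to\infty$. Its path through
orbital parameter space does not depend on $\eta$, so neither do the
relative errors below.

Suppose first that $e_*>0$, so that $m\to1$. By
Eqs.\ (\ref{eq:close}) and (\ref{eq:Dclose}),
$\gamma=\gamma_*+O(\rho^{-2})$. Thus
$4\EK=2\pi\gamma\rho=2\pi\gamma_*\rho+o(1)$. Equations
(\ref{eq:Psiprops}) and (\ref{eq:Uasym}) give $\sigma\sim256D^2\EK
e^{-4\EK}$, and we find
\begin{equation}
\NN\sim\frac{128D_*^{5/2}}{\eta\RR_*}\,\rho\,e^{-2\pi\gamma_*\rho}\;,
\qquad N_r^2\sim\frac{8\gamma_*}{k}\,\frac{\NN}{\rho}\;.
\label{eq:eccladder}
\end{equation}
The first relation is the generic Kerr counterpart of the late-time
Schwarzschild solution of Ref.\ \cite{lc}.

Suppose instead that $e_*=0$. The difference
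$g_2-\sigma=\frac43D^2A^{4/5}$ vanishes at the end. Its derivative is
$\eta A^{-1/5}{\cal G}$, which tends to zero by
Eq.\ (\ref{eq:Gbound}). This difference is therefore $o(\sigma)$,
which forces $m\to0$. Then
$\sigma\sim\Upsilon_\theta^4/(12\rho^4)$, and
\begin{equation}
\NN\sim\frac{\Upsilon_{\theta*}^5}{24\pi\eta\RR_*}\,\rho^{-4}\;,
\qquad N_r^2\sim\frac{16}{\pi k}\,\frac{\NN}{\rho^2}\;.
\label{eq:circladder}
\end{equation}
For small nonzero $e_*$, Eqs.\ (\ref{eq:left}) and (\ref{eq:law})
describe the crossover between these two behaviors.

In both cases, Eqs.\ (\ref{eq:time}) and (\ref{eq:gammabound}) give
\begin{equation}
\lim_{\rho\to\infty}\frac{T(\rho)}{T(\rho+\frac12)}=e^{\pi\gamma_*}
<e^{\pi/\sqrt2}\simeq9.22\;.
\label{eq:spacing}
\end{equation}
The constant is approached by nearly equatorial orbits with $e_*\to1$,
at any spin. It is smaller than 10, which yields a flux-independent
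form of the ubiquity that RH observed.

\smallskip\noindent
{\it For each such inspiral there is a time $T_0\propto M^2/\mu$ with
the following property. For every $T<T_0$, a leading resonance occurs
between $T$ and $T/10$ before the end, and its duration obeys
Eq.\ (\ref{eq:lower}) with $k=2$.}
\smallskip

A crossing that is over in less than one radial cycle is a resonance
only formally. By Eq.\ (\ref{eq:eccladder}), the number of leading
resonances on the final stretch with $N_r\ge1$ is
\begin{equation}
\frac{1}{\pi\gamma_*}\ln\frac{1}{\eta}+O(1)
\label{eq:count}
\end{equation}
as $\eta\to0$ along a fixed path with $e_*>0$. The $O(1)$ term here
depends on the path. The coefficient of the logarithm always exceeds
$\sqrt2/\pi$. For $e_*=0$, Eq.\ (\ref{eq:circladder}) gives a count
proportional to $\eta^{-1/6}$ instead.

\subsection{Size of the kicks}

Let us combine these widths with the heights. Take $e_*>0$ and
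$Q_*>0$. Let $G$ be one of $VE$, $VL_z$, $VQ$, and suppose in this
subsection that it is H\"older continuous. Let $G_k(x,y,\CC)$ be its
$k$th Fourier coefficient in the polar Mino phase. On resonance
$n\Upsilon_r=k\Upsilon_\theta$, so the resonant harmonic is
\begin{equation}
G_{kn}=\frac1{2\omega}\int_{-\omega}^{\omega}G_k\,
e^{ik\Upsilon_\theta\lambda}\,d\lambda\;.
\end{equation}
The exponential has zero mean, so we may subtract from $G_k$ its value
at periapsis. The distance from periapsis in the $(x,y)$ plane is
$O({\rm cn}\,\sqrt D\lambda)$, which is $O({\rm sech}\,\sqrt
D\lambda)$ by Eq.\ (\ref{eq:am}). Dominated convergence gives, as
$n\to\infty$ at fixed $k$,
\begin{equation}
2\omega G_{kn}\to{\cal M}_k\equiv\int_{-\infty}^{\infty}
\left(G_k-G_k^{\rm sph}\right)e^{ik\Upsilon_{\theta*}\lambda}d\lambda\;.
\end{equation}
The integral is along the homoclinic orbit, and $G_k^{\rm sph}$ is the
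value on its limiting spherical orbit. This is a version of the
standard convergence of subharmonic to homoclinic Melnikov integrals
\cite{gh}.

If ${\cal M}_k\ne0$, the heights fall only as $1/n$. The product of
height and width is
\begin{equation}
\eta|G_{kn}|\,2\omega N_r\sim\eta|{\cal M}_k|N_r\;,
\end{equation}
which scales as $\sqrt\eta\,e^{-\pi\gamma_*\rho}$. Successive leading
kicks, measured in this way, shrink by the limiting factor
$e^{\pi\gamma_*/2}<3.04$, and their sum converges. The scaling agrees,
up to logarithms, with the general upper bound of Ref.\ \cite{no}.

\subsection{Finite mass ratio}
\label{sec:finite}

The adiabatic equations omit the resonant terms, and fail in the last
few cycles. We now check the sweep rate and the logarithmic cutoff
against the unaveraged motion. Let $x_u=\sqrt{g_2/12}$ locate the
local minimum of $P$, and let $h=-P(x_u)=g_3+8x_u^3$. This quantity is
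positive for stable orbits, and zero on the separatrix. Since
$dh=dg_3+x_u\,dg_2$, Eq.\ (\ref{eq:constraint}) gives
\begin{equation}
\dot h=-\eta\left[(x-x_u)Vg_2-P'\,Vx+2y\,Vy\right]\;.
\label{eq:hdot}
\end{equation}
Fix $\CC_*$ with $e_*>0$. Let ${\cal B}(q)$ be the integral of the
bracket along the homoclinic geodesic that has polar phase $q$ at
apoapsis. This is the Melnikov function \cite{gh}. Its mean is
$2\sqrt{D_*}\,\RR_*$, and we write ${\cal B}_-$ and ${\cal B}_+$ for
its minimum and maximum. One radial cycle changes $h$ by an amount of
order $\eta$. We follow the motion until $h$ reaches the much smaller
value $\eta^{3/2}$. Appendix \ref{app:exact} proves the following.

\smallskip\noindent
{\it Let $V$ be continuous, let ${\cal B}_->0$, and fix
$\varkappa>{\cal B}_+/{\cal B}_-$. There are constants $\eta_0$,
$\ell_0$ and a neighborhood of $\CC_*$ with the following property.
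For $\eta<\eta_0$, every solution of the unaveraged equations that
starts at periapsis in this neighborhood, with $h>\eta^{3/2}$, reaches
$h=\eta^{3/2}$. Number its periapses $\ell=0,1,2,\ldots$ backward from
the first such moment. Their osculating frequency ratios satisfy}
\begin{gather}
\rho_\ell=\frac{1}{2\pi\gamma_\ell}\ln\frac{1}{\eta\ell}+O(1)
\quad(\ell\ge1)\;,\label{eq:rhoell}\\
\frac1\varkappa\le2\pi\gamma_*\ell\,(\rho_{\ell-1}-\rho_\ell)
\le\varkappa\quad(\ell\ge\ell_0)\;.\label{eq:step}
\end{gather}
Here $\gamma_\ell$ is the osculating value of
Eq.\ (\ref{eq:gammadef}), and the constants depend on $\CC_*$.
\smallskip

By Eq.\ (\ref{eq:step}), $\rho$ increases on every cycle until a
bounded number remain. No initial phase leads to capture into any of
these resonances. The condition ${\cal B}_->0$ thus plays the role of
the no-capture condition of Ref.\ \cite{vdm} for all of them at once.
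Used as the sweep rate in Eq.\ (\ref{eq:Ndef}), Eq.\ (\ref{eq:step})
gives $N_r^2=8\gamma_*\ell/k$ to within the factor $\varkappa$, in
agreement with Eq.\ (\ref{eq:eccladder}). By Eq.\ (\ref{eq:rhoell}),
$\rho$ has reached only $\ln(1/\eta)/(2\pi\gamma_1)+O(1)$ when fewer
than two radial cycles remain. This is the cutoff found in
Eq.\ (\ref{eq:count}).

\subsection{Comparison with the numerical census}

To see how early the duration law becomes useful, we apply it to the
numbers published by RH. We average their $a=0.1$ entries at
inclinations $85^\circ$ and $95^\circ$. This cancels the terms linear
in spin, and lets us use the Schwarzschild frequency \cite{ckp} and
$m=4e/(p-6+2e)$, where $p$ is the semi-latus rectum. We take $(p,e,T)$
from their first set of tables, predict $N_\theta$ from
Eqs.\ (\ref{eq:law}) and (\ref{eq:time}), and compare with their
second set. Table \ref{tab:compare} shows the outcome. It was
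evaluated by hand, and plays no part in our derivations.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$n$:$k$ & $p$ & $e$ & $T$ (days) & $\Omega_\theta$ & $\Psi$ &
Law & RH\\
\hline
3:1 & 6.750 & 0.046 & 114.5 & 0.0568 & 4.3 & 317 & 342\\
3:1 & 6.827 & 0.195 & 82.5 & 0.0557 & 6.0 & 314 & 328\\
3:1 & 7.028 & 0.379 & 54.5 & 0.0516 & 8.1 & 284 & 294\\
3:1 & 7.325 & 0.579 & 40 & 0.0418 & 9.9 & 242 & 248\\
2:1 & 7.998 & 0.054 & 1014 & 0.0441 & 4.1 & 810 & 981\\
2:1 & 8.357 & 0.628 & 1334 & 0.0261 & 6.4 & 890 & 986\\
3:2 & 10.80 & 0.086 & 8147 & 0.0280 & 4.1 & 1280 & 1919\\
3:2 & 11.18 & 0.853 & 22085 & 0.0052 & 5.2 & 1030 & 1780\\
\end{tabular}
\end{ruledtabular}
\caption{The duration $N_\theta$ predicted from the time remaining,
and the value tabulated by RH, for $M=10^6\,M_\odot$ and
$\mu=1\,M_\odot$. As in RH, $n/k$ is taken in lowest terms.}
\label{tab:compare}
\end{table}

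At the 3:1 resonance the law is low by 2\% to 7\%, over a range of
eccentricity in which $\Psi$ more than doubles. It is low by 10\% to
18\% at 2:1. At 3:2, where $\rho^{-2}$ is not small, it is low by
about 30\% to 40\%.

\section{Conclusions}
\label{sec:conclude}

Late in an inspiral, the census of resonances is fixed by Kerr
geodesics and a single rate $\RR_*$. The relation between the duration
of a resonance and the time left after it does not involve even that
rate. Leading resonances occur at least once in each late decade of
remaining time, and each lasts asymptotically at least
$(8\NN/\pi)^{1/2}$ polar cycles. The ubiquity and longevity that RH
found for three resonances in one flux model are thus shared by the
whole late sequence, for any force that obeys our two assumptions.

Our analysis has three limitations. First, we have assumed, not
derived, that the gravitational self force obeys (A1) and (A2), and
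Sec.\ \ref{sec:finite} needs the stronger condition ${\cal B}_->0$.
Second, the threshold $\rho_0$ and the constants in our error terms
depend on the force, and we have not shown them to be uniform as
$|a|\to1$ or $e_*\to1$. Third, an accurate width for the 3:2
resonance, which is usually the strongest, still requires fluxes.

A natural next step is to compute $\RR_*$ and ${\cal M}_2$ on the Kerr
separatrix from the Teukolsky equation. These depend only on spin,
final eccentricity, and final inclination. With the formulas above,
they would supply the time, width, and height of every late leading
resonance.

\appendix

\section{The rate of the clock near the separatrix}
\label{app:rate}

Here we prove Eq.\ (\ref{eq:estimate}). We repeatedly use
Eq.\ (\ref{eq:concave}), the relation $D=O(\EK^2\rho^{-2})$, and the
boundedness of $m_1^\alpha\EK^j$ for $\alpha>0$.

We first bound ${\cal G}$. The weights $x-v$, $P'$, and $y$ in
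Eq.\ (\ref{eq:G}) have zero mean, so we may subtract constants from
$F$, $X$, and $Y$. The orbit has diameter $O(D)$ in the $(x,y)$ plane,
so these functions can then be taken to be $O[\nu(D)]$. For the
weights, we have
\begin{align}
\langle|x-v|\rangle&\le2\langle x_2-x\rangle
=2mD\langle{\rm cn}^2\rangle\le2mD/\EK\;,\nonumber\\
\langle|y|\rangle&=(x_2-x_1)/\omega=mD^{3/2}/\EK\;,\nonumber\\
\langle|P'|\rangle&=4\max|y|/\omega\le4mD^2/\EK\;.
\label{eq:weights}
\end{align}
The last line uses the fact that $P'$ changes sign once on
$[x_1,x_2]$. With Eq.\ (\ref{eq:Abounds}), it follows that
\begin{equation}
{\cal G}=O[m\,\nu(D)]\;,\quad A^{-1/5}{\cal G}=O[m^{3/5}\nu(D)]\;.
\label{eq:Gbound}
\end{equation}
Near a stable spherical orbit this gives $\dot I=O(\eta\sqrt I)$. Thus
$I^{4/5}$ has zero derivative wherever $I$ vanishes, and
Eq.\ (\ref{eq:exact}) holds at $m=0$ as stated.

For $m\le1/2$, the ratio $cA/(A^2+b)$ is bounded. For $m>1/2$, the
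bracket in ${\cal H}$ is $O(m_1)$. In both cases ${\cal
H}=O[m_1\nu(D)]=O[\nu(\rho^{-2})]$, as required.

To treat $\RR$, put $u=\sqrt D\lambda$ and $\xi(u)=(2-m)/3-{\rm
dn}^2u$. Then $x=D\xi$, $y=D^{3/2}\xi'$, and $P'=2D^2\xi''$. Define
\begin{equation}
{\cal J}=\int_{-\EK}^{\EK}\left[-\tfrac12F\,{\rm dn}^2u-D\xi''X
+\sqrt D\,\xi'Y\right]du\;.
\end{equation}
By Eq.\ (\ref{eq:omega}), ${\cal G}={\cal J}+\EE\langle F\rangle$. The
rate $\RR_*$ is this same integral with $m=1$, $\EK=\infty$, and
$D=D_*$, even when $D_*=0$. The integrals of ${\rm dn}^2u$, $|\xi'|$,
and $|\xi''|$ are bounded uniformly in $m$. The first is $2\EE$, and
the others follow from Eq.\ (\ref{eq:weights}).

From $D\sqrt c=\sqrt{3g_2/4}$ we obtain
\begin{equation}
|D-D_*|=O\left(Dm_1+|\CC-\CC_*|^{1/2}\right)=O(\zeta)\;.
\label{eq:Dclose}
\end{equation}
Put $d=\max(D,D_*)+\zeta$, so that $d=O(\EK^2\zeta)$. Subtracting
constants from $F$, $X$, and $Y$ leaves $\RR-\RR_*$ unchanged. We may
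therefore assume that all three vanish at the apoapsis of the
separatrix orbit. On both orbits, they are then
\begin{equation}
O[\nu(d)]=O[\EK^2\nu(\zeta)]\;.
\label{eq:size}
\end{equation}
If $m\le1/2$, then $\EK$ is bounded. Equations (\ref{eq:Gbound}) and
(\ref{eq:size}) show that $\RR$ and $\RR_*$ are both $O[\nu(\zeta)]$,
and we are done.

Let $m>1/2$. Since $\EE=1+O(m_1\EK)$,
\begin{align}
\RR-{\cal J}&=(A^{-1/5}\EE-1)\langle F\rangle+(A^{-1/5}-1){\cal J}
\nonumber\\
&=O[m_1\EK^3\nu(\zeta)]=O[\nu(\zeta)]\;.
\end{align}
It remains to compare ${\cal J}$ with $\RR_*$. Let $\varphi={\rm
am}(u|m)$ and $\varphi_1={\rm am}(u|1)$. For $0\le u\le\EK$, we have
$\cos\varphi\le\varphi'\le\cos\varphi+\sqrt{m_1}$ and
$\varphi_1'=\cos\varphi_1$. Hence
\begin{equation}
0\le\varphi-\varphi_1\le\sqrt{m_1}\,\EK\;.
\label{eq:am}
\end{equation}
On $|u|\le\EK$, the functions sn, cn, and dn therefore differ from
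their $m=1$ forms by $O(\sqrt{m_1}\,\EK)$. So do $\xi$, $\xi'$, and
$\xi''$. We pass from ${\cal J}$ to $\RR_*$ in three steps.

\begin{itemize}
\item Replace the weights by their $m=1$ forms. The error is
$O[\sqrt{m_1}\,\EK^4\nu(\zeta)]$. This also covers the range $|u|>\EK$
in $\RR_*$, whose total weight is $O(m_1)$.

\item Evaluate $F$, $X$, and $Y$ on the separatrix orbit at the same
$u$. Their arguments move by
$O(\zeta+D\sqrt{m_1}\,\EK)=O(\zeta)$, so the error is
$O[\nu(\zeta)]$.

\item Replace the prefactors $D$ and $\sqrt D$ by $D_*$ and
$\sqrt{D_*}$. They change by $O(\zeta/\sqrt d)$. Since
$\nu(d)\le(d/\zeta)\nu(\zeta)$, the error is
$O[\sqrt d\,\nu(\zeta)]$.
\end{itemize}

\noindent
Each error is $O[\nu(\zeta)]$, which proves Eq.\ (\ref{eq:estimate}).

\section{The unaveraged motion}
\label{app:exact}

Here we prove Eqs.\ (\ref{eq:rhoell}) and (\ref{eq:step}). We follow
the usual cycle-by-cycle method for separatrix crossing \cite{neish}.
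Fix a small $\delta>0$. Throughout, $h\ge\eta^{3/2}$ and $\CC$ is near
$\CC_*$; we verify below that it stays there.

Put $w=x_u-x$, and choose a small $w_0$. We call the part of a cycle
with $0<w\le w_0$ the whirl, and the rest the zoom. In the whirl,
\begin{align}
y^2+h&=12x_uw^2-4w^3\;,\\
\dot y&=-12x_uw+6w^2+O(\eta)\;.
\end{align}
The first equation shows that $w$ is comparable to $\sqrt{y^2+h}$,
which is at least $\eta^{3/4}$. For small $\eta$, the second then
gives $\dot y\le-c_0w$, with $c_0>0$ independent of $w_0$. Thus $y$
decreases throughout the whirl, and $\int w\,d\lambda=O(w_0)$. By
Eq.\ (\ref{eq:hdot}), $\dot h=O(\eta w)$. A whirl therefore changes
$h$ by only $O(\eta w_0)$.

When $h\ll w_0^2$, the orbit crosses $w=w_0$ transversally, entering
with $y>0$ and leaving with $y<0$. Each complete whirl contains
exactly one periapsis. Let $h_{\rm p}$ be the value of $h$ there.
Throughout that whirl $h\ge\max[\eta^{3/2},h_{\rm p}-O(\eta)]$, so its
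duration is
\begin{equation}
O\left(\int\frac{|dy|}{\sqrt{y^2+h}}\right)=O(|\ln h_{\rm p}|)\;.
\label{eq:whirltime}
\end{equation}

The zoom of a homoclinic geodesic takes a bounded Mino time. By
Gronwall's inequality, the forced zoom approaches such a segment,
uniformly in the polar phase $q$, as $\eta\to0$ and $\CC\to\CC_*$. The
part of ${\cal B}(q)$ that comes from $w\le w_0$ is $O(w_0)$. Since
$V$ is continuous, a zoom lowers $h$ by $\eta[{\cal
B}(q)+O(w_0)+o(1)]$. Choose first $w_0$, and then the neighborhood and
$\eta_0$, small enough. The drop in $h$ between consecutive periapses
then obeys
\begin{equation}
({\cal B}_--\delta)\eta\le\Delta h\le({\cal B}_++\delta)\eta\;.
\label{eq:drop}
\end{equation}

Let $h_{\rm in}$ be the initial value of $h$. Summing
Eq.\ (\ref{eq:whirltime}) over values spaced as in
Eq.\ (\ref{eq:drop}), we see that the total change in $\CC$ is
$O(h_{\rm in}|\ln h_{\rm in}|+\eta|\ln\eta|)$. A solution that starts
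close enough to $\CC_*$ thus remains where these estimates hold, and
reaches $h=\eta^{3/2}$ after finitely many cycles. Part of a cycle
changes $h$ by $O(\eta)$, so $h=O(\eta)$ at the last periapsis. Hence
\begin{equation}
({\cal B}_--\delta)\eta\ell\le h_\ell
\le({\cal B}_++\delta)\eta\ell+O(\eta)\;.
\label{eq:hell}
\end{equation}

We now convert from $h$ to $\rho$. The discriminant is ${\cal
D}=27h(16x_u^3-h)$. By Eq.\ (\ref{eq:g2}), $m_1^2$ is comparable to
$h$, so
\begin{equation}
2\pi\gamma\rho=4\EK=\ln(1/h)+O(1)\;.
\end{equation}
With Eq.\ (\ref{eq:hell}), this proves Eq.\ (\ref{eq:rhoell}).

Next regard $\omega$ as a function of $(g_2,h)$. Equations
(\ref{eq:dI}) and (\ref{eq:PF}) give
\begin{equation}
\frac{\partial\omega}{\partial h}=-\frac{15I}{2{\cal D}}
=-\frac{1+o(1)}{4\sqrt{D_*}\,h}
\end{equation}
as $\CC\to\CC_*$, where we have used $x_u\to D_*/3$. The scaling
relation $4g_2\,\partial\omega/\partial
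g_2+6h\,\partial\omega/\partial h=-\omega$ then shows that
$\partial\omega/\partial g_2=O(|\ln h|)$. Over one cycle, $g_2$ and
$\Upsilon_\theta$ change by $O(\eta|\ln h|)$. For $\ell\ge2$ we
conclude that
\begin{equation}
\rho_{\ell-1}-\rho_\ell=\frac{1+o(1)}{2\pi\gamma_*}
\ln\frac{h_\ell}{h_{\ell-1}}+O(\eta\ln^2h_\ell)\;.
\end{equation}
The last term is smaller than the first by a factor
$O(h_\ell\ln^2h_\ell)$. By Eqs.\ (\ref{eq:drop}) and (\ref{eq:hell}),
$\ell\ln(h_\ell/h_{\ell-1})$ lies between $({\cal
B}_--\delta)/({\cal B}_++\delta)$ and its reciprocal, up to a factor
$1+O(1/\ell)$. Taking $\delta$, $\eta_0$, and the neighborhood small,
and $\ell_0$ large, proves Eq.\ (\ref{eq:step}).

\begin{thebibliography}{99}

\bibitem{fh12} \'E.\ \'E.\ Flanagan and T.\ Hinderer,
Phys.\ Rev.\ Lett.\ {\bf 109}, 071102 (2012).

\bibitem{rh14} U.\ Ruangsri and S.\ A.\ Hughes, Phys.\ Rev.\ D
{\bf 89}, 084036 (2014), arXiv:1307.6483.

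\bibitem{gg} J.\ R.\ Gair and K.\ Glampedakis, Phys.\ Rev.\ D
{\bf 73}, 064037 (2006).

\bibitem{bgh} J.\ Brink, M.\ Geyer, and T.\ Hinderer,
arXiv:1304.0330 and arXiv:1501.07728.

\bibitem{vdm} M.\ van de Meent, Phys.\ Rev.\ D {\bf 89}, 084033
(2014).

\bibitem{berry} C.\ P.\ L.\ Berry, R.\ H.\ Cole, P.\ Ca\~nizares, and
J.\ R.\ Gair, Phys.\ Rev.\ D {\bf 94}, 124042 (2016).

\bibitem{speri} L.\ Speri and J.\ R.\ Gair, arXiv:2103.06306.

\bibitem{levati25} E.\ Levati, A.\ C\'ardenas-Avenda\~no,
K.\ Destounis, and P.\ Pani, arXiv:2502.20457; E.\ Levati and
A.\ C\'ardenas-Avenda\~no, arXiv:2604.26011.

\bibitem{lynch} P.\ Lynch, V.\ Witzany, M.\ van de Meent, and
N.\ Warburton, arXiv:2405.21072.

\bibitem{fhr} \'E.\ \'E.\ Flanagan, S.\ A.\ Hughes, and U.\ Ruangsri,
Phys.\ Rev.\ D {\bf 89}, 084028 (2014).

\bibitem{levati26} E.\ Levati, L.\ S.\ Keeble, and
A.\ C\'ardenas-Avenda\~no, arXiv:2609.25392.

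\bibitem{ckp} C.\ Cutler, D.\ Kennefick, and E.\ Poisson,
Phys.\ Rev.\ D {\bf 50}, 3816 (1994).

\bibitem{gk} K.\ Glampedakis and D.\ Kennefick, Phys.\ Rev.\ D
{\bf 66}, 044002 (2002).

\bibitem{osh} R.\ O'Shaughnessy, Phys.\ Rev.\ D {\bf 67}, 044004
(2003).

\bibitem{lc} G.\ Lhost and G.\ Comp\`ere, arXiv:2412.04249.

\bibitem{plunge1} {\it Transition to plunge in eccentric
mass-asymmetric binary coalescence: I.\ Composite model from
self-force theory}, arXiv:2612.15082.

\bibitem{plunge2} {\it Waveform modeling of generic
inspiral-transition-to-plunge into Kerr black holes},
arXiv:2612.13827.

\bibitem{no} A.\ Neishtadt and A.\ Okunev, arXiv:2108.08540.

\bibitem{mino} Y.\ Mino, Phys.\ Rev.\ D {\bf 67}, 084027 (2003).

\bibitem{dh04} S.\ Drasco and S.\ A.\ Hughes, Phys.\ Rev.\ D {\bf 69},
044015 (2004).

\bibitem{fujita} R.\ Fujita and W.\ Hikida, Class.\ Quantum
Grav.\ {\bf 26}, 135002 (2009).

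\bibitem{chm} A.\ Cie\'slik, E.\ Hackmann, and P.\ Mach,
Phys.\ Rev.\ D {\bf 108}, 024056 (2023).

\bibitem{fs} G.\ Frobenius and L.\ Stickelberger, J.\ Reine
Angew.\ Math.\ {\bf 92}, 311 (1882).

\bibitem{neish} A.\ Neishtadt, Nonlinearity {\bf 30}, 2871 (2017).

\bibitem{pk} F.\ Pretorius and D.\ Khurana, Class.\ Quantum
Grav.\ {\bf 24}, S83 (2007).

\bibitem{gh} J.\ Guckenheimer and P.\ Holmes, {\it Nonlinear
Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}
(Springer, New York, 1983), Secs.\ 4.5 and 4.6.

\end{thebibliography}

\end{document}
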